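\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{letterdef}[letterthm]{Definition}
\newtheorem{letterremark}[letterthm]{Remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\id}{\mathrm{id}}
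\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\begin{center}
{\LARGE\bf Every locally compact group is the\\[0.5ex] centralizer of a minimal action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For every locally compact second countable group $G$, we construct a minimal homeomorphism $T$ of a compact metrizable space whose centralizer is $\langle T\rangle\times G$. More generally, every countably infinite group $\Gamma$ has a free minimal action with centralizer $Z(\Gamma)\times G$. Earlier general results treated compact groups and countable groups, and realized them as subgroups of a centralizer. We also characterize the Polish groups $G$ for which such actions exist. They form a class that does not depend on $\Gamma$, is stable under closed subgroups and contains all separable Banach spaces, but does not contain every Polish group that acts freely on the Cantor set.
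\end{abstract}

\section{Introduction and main results}

A \emph{flow} of a topological group $\Gamma$ is a continuous action of $\Gamma$ on a nonempty compact metrizable space $X$. It is \emph{minimal} if all orbits are dense and \emph{free} if all stabilizers are trivial. Its \emph{centralizer} $C(\Gamma,X)$, also called its automorphism group, consists of the homeomorphisms of $X$ that commute with the action. With the topology of uniform convergence, $C(\Gamma,X)$ is a Polish group. When the flow is free, it contains a copy of the center $Z(\Gamma)$.

Which groups can be realized as centralizers of minimal flows of a countable group $\Gamma$, or at least inside such centralizers? This problem is discussed in \cite{CP18,GTWZ19,Zuc19} and in \cite[Section 8]{AG19}. For $\Gamma=\Z$, countable residually finite groups and profinite groups were embedded into centralizers in \cite{CP18}. For arbitrary countably infinite $\Gamma$, this was done for compact metrizable groups in \cite{GTWZ19} and for all countable groups in \cite{Zuc19}. The last result was extended, still for discrete groups, in \cite{FSZ24,BF25}. These theorems do not identify the entire centralizer. Exact computations exist for special families, see e.g.\ \cite{GP26} for Toeplitz subshifts.

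Individual Lie groups appear in centralizers of homogeneous flows, but to our knowledge it was open whether every locally compact second countable group even embeds into the centralizer of a minimal flow. Our first theorem realizes all these groups exactly, up to the unavoidable center of $\Gamma$.

\begin{letterthm}\label{thm.lc}
Let $G$ be a locally compact second countable group. Every countably infinite group $\Gamma$ has a free minimal flow $X$ with $C(\Gamma,X)\cong Z(\Gamma)\times G$ as topological groups. If $G$ is totally disconnected, we can take for $X$ the Cantor set.

In particular, there is a minimal homeomorphism $T$ with centralizer $\langle T\rangle\times G$, and a free minimal flow of the free group on two generators with centralizer $G$.
\end{letterthm}

We treat embedding and exact realization separately. The passage from the first to the second works for all Polish groups.

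\begin{letterdef}
A Polish group is called \emph{admissible} if it is isomorphic with a closed subgroup of the centralizer of some minimal flow of some countable group.
\end{letterdef}

We call a $G$-flow $W$ \emph{topologically faithful} if $G\to\Homeo(W)$ is a homeomorphism onto its image. We write $\End(W)$ for the monoid of continuous $G$-equivariant maps $W\to W$, and we call $W$ \emph{mobile} if $\End(W)\cdot w$ is dense for every $w\in W$. Recall that $G$ is \emph{non-archimedean} if its open subgroups form a neighborhood basis of the identity.

\begin{letterthm}\label{thm.char}
Let $G$ be a Polish group and $\Gamma$ any countably infinite group. The following are equivalent.
\begin{enumerate}
\item $G$ is admissible.
\item $G$ has a topologically faithful mobile flow.
\item There is a $(\Gamma\times G)$-flow $X$ that is free and minimal as a $\Gamma$-flow and for which the natural map $Z(\Gamma)\times G\to C(\Gamma,X)$ is an isomorphism of Polish groups.
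\end{enumerate}
When these conditions hold, $X$ can be chosen to be the Cantor set if and only if $G$ is non-archimedean.
\end{letterthm}

So when $\Gamma$ has trivial center, the centralizers of free minimal $\Gamma$-flows are precisely the admissible groups. The closest earlier result on changing the acting group is in \cite{CP18}: the centralizer of a free minimal action on the Cantor set embeds into the centralizer of a minimal homeomorphism.

To prove Theorem \ref{thm.char}, we first arrange that $G$ is the centralizer of $\End(W)$. We then build an extension $X$ of a subshift that has $W$ as one of its fibers, in such a way that a dense set of endomorphisms of $W$ are limits of elements of $\Gamma$ on that fiber. An automorphism that preserves the fiber must commute with these limits. The same device, with weak limits of Koopman operators, is used in \cite{Vae24} to realize every locally compact second countable group as the centralizer of an ergodic probability measure preserving action of a suitable countable group.

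The centralizer of a minimal flow acts freely, so admissible groups have free flows. The converse is false.

\begin{letterthm}\label{thm.counter}
There is a closed subgroup of the symmetric group $S_\infty$ that acts freely and continuously on the Cantor set, but has no injective continuous homomorphism into the centralizer of a minimal flow.
\end{letterthm}

\begin{letterremark}
By Theorem \ref{thm.lc} and Proposition \ref{prop.permanence}, the following groups are admissible, as are their countable products and all closed subgroups of these products.
\begin{enumerate}
\item Locally compact second countable groups.
\item The groups $C(M,G)$ of continuous maps from a compact metrizable space $M$ to an admissible group $G$, for instance continuous loop groups of Lie groups.
\item Separable Banach spaces.
\end{enumerate}
The last item has no analogue in ergodic theory. Centralizers of measure preserving actions embed into the unitary group of a Hilbert space, while $L^4[0,1]$ does not, by \cite{Meg00}.
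\end{letterremark}

\section{Preliminaries}

We freely use that a Polish subgroup of a Polish group is closed and that a continuous bijective homomorphism of Polish groups is a homeomorphism (see \cite{Kec95}). By uniform continuity, a flow with a topologically faithful factor is topologically faithful.

Let $W$ and $Y$ be $G$-flows. We say that $Y$ is \emph{reached from} $W$ if for every $w\in W$, the values at $w$ of the continuous equivariant maps $W\to Y$ are dense in $Y$. If $W$ is mobile and $Y$ is reached from $W$, the maps $(w,y)\mapsto(\lambda(w),f(w))$ show that $W\times Y$ is mobile. Also, every $G$-flow that commutes with a minimal group action is mobile.

\begin{lemma}\label{lem.mobile}
Let $W$ be a mobile $G$-flow.
\begin{enumerate}
\item A homeomorphism of $W$ that commutes with $\End(W)$ and has a fixed point is the identity.
\item A nonempty open set $O\subset W$ cannot have infinitely many pairwise disjoint $G$-translates.
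\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the set of fixed points is closed and invariant under $\End(W)$, hence equal to $W$. For (ii), compactness provides $\lambda_1,\dots,\lambda_k\in\End(W)$ with $W=\bigcup_i\lambda_i^{-1}(O)$. Fix $w\in W$. For every $g\in G$, some $\lambda_i(g^{-1}w)$ lies in $O$. So every translate $gO$ contains one of the $k$ points $\lambda_i(w)$.
\end{proof}

For a countable group $\Gamma$ and a compact space $A$, the shift action on $A^\Gamma$ is given by $(\gamma x)(\delta)=x(\delta\gamma)$. A \emph{subshift} is a subflow of $\{0,1\}^\Gamma$. The centralizer of a subshift is countable, because an automorphism $\alpha$ is determined by the clopen set $\{b\mid\alpha(b)(e)=1\}$. We use the following result of Bernshteyn and Frisch.

\begin{theorem}[\cite{BF25}]\label{thm.BF}
Let $\Gamma$ be a countably infinite group. For every countable family of infinite subgroups of $\Gamma$, there is a free subshift on which each of these subgroups acts minimally.
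\end{theorem}

We finally need the \emph{Lov\'asz local lemma} (see \cite[Chapter 5]{AS16}). Take countably many independent random variables with values in a finite set, and countably many events, each determined by finitely many of the variables. Assume that every event has probability at most $p$ and shares variables with at most $D$ of the events, itself included. If $3pD\leq1$, some assignment of values avoids all the events. The usual statement is for finitely many events, and this version follows by compactness.

\section{Admissible groups, proof of Theorem \ref{thm.char}}

We begin with a double centralizer lemma.

\begin{lemma}\label{lem.double}
Let $W_0$ be a topologically faithful mobile flow of a Polish group $G$. There is a topologically faithful mobile $G$-flow $W$, with at least two points, such that every homeomorphism of $W$ that commutes with $\End(W)$ belongs to $G$. If $W_0$ is zero-dimensional, so is $W$.
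\end{lemma}
\begin{proof}
Replacing $W_0$ by $W_0\times\{0,1\}$, we may assume that $W_0$ has at least two points. Let $\cK$ be the space of nonempty closed subsets of $W_0\times W_0$, with the Hausdorff metric and the action $g\cdot A=(g\times\id)(A)$. Let $\cZ\subset\cK$ be the orbit closure of the diagonal $\Delta$. Collapsing $\cZ$ to a point $*$ gives a factor map $q:\cK\to\cK'$. Put $W=W_0\times\cK\times\cK'$. This flow is topologically faithful, and it is zero-dimensional if $W_0$ is.

Denote by $\cF$ the set of equivariant maps $f:W_0\to\cK$ of the form
$$f(w)=\{(\lambda_1(w),y_1),\dots,(\lambda_n(w),y_n)\}\quad\text{with }\lambda_i\in\End(W_0)\text{ and }y_i\in W_0.$$
For every $w$, the points $f(w)$ with $f\in\cF$ are dense in $\cK$. So $\cK$ and $\cK'$ are reached from $W_0$, and $W$ is mobile.

Let $\psi\in\Homeo(W)$ commute with $\End(W)$. Since $\psi$ commutes with $(w,A,a)\mapsto(w,f(w),*)$, the first coordinate of $\psi(w,A,a)$ is a function $\alpha(w)$ of $w$ alone, and
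$$\psi(w,f(w),*)=(\alpha(w),f(\alpha(w)),*)\quad\text{for all }f\in\cF.$$
The same applies to $\psi^{-1}$, so $\alpha$ is a homeomorphism. Since $\psi$ commutes with $\lambda\times\id\times\id$ for $\lambda\in\End(W_0)$, the map $\alpha$ commutes with $\End(W_0)$. Hence $f(\alpha(w))=(\alpha\times\id)(f(w))$, and by density
$$\psi(w,A,*)=(\alpha(w),(\alpha\times\id)(A),*)\quad\text{for all }w\in W_0,\ A\in\cK.$$
The endomorphism $(w,A,a)\mapsto(w,A,q(A))$ fixes $(w,\Delta,*)$ and therefore fixes its image under $\psi$. This means that $(\alpha\times\id)(\Delta)\in\cZ$. So the graph of $\alpha$ is a Hausdorff limit of graphs of elements $g_n\in G$, which implies that $g_n\to\alpha$ uniformly. As $G$ is closed in $\Homeo(W_0)$, we get $\alpha=g$ for some $g\in G$. Then $g^{-1}\psi$ fixes $(w,\Delta,*)$, and $\psi=g$ by Lemma \ref{lem.mobile}(i).
\end{proof}

To work on the Cantor set, we pass to a highly proximal extension, cf.\ \cite[Theorem 11.5]{GTWZ19}.

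\begin{lemma}\label{lem.zero}
An admissible non-archimedean group $G$ has a zero-dimensional topologically faithful mobile flow.
\end{lemma}
\begin{proof}
View $G$ as a closed subgroup of $C(\Lambda,X)$, where $X$ is a minimal flow of a countable group $\Lambda$. Consider the interiors of the sets $\overline{VO}$, where $V<G$ is an open subgroup and $O\subset X$ is open. They are regular open sets with open stabilizer in $G$, and they form a basis of $X$. Choose a countable basis of such sets. Let $\cB$ be the Boolean algebra of regular open sets generated by their $(\Lambda\times G)$-translates. Then $\cB$ is countable and its elements have open stabilizers in $G$. So the Stone space $W$ of $\cB$ is a zero-dimensional $(\Lambda\times G)$-flow.

Sending an ultrafilter $\omega$ to the unique point of $\bigcap_{A\in\omega}\overline A$ defines a factor map $p:W\to X$. So $W$ is topologically faithful for $G$. If $A\in\cB$ and $p(\omega)\in A$, then $A\in\omega$, since otherwise $X\setminus\overline A\in\omega$. As $X$ is minimal, every $\Lambda$-orbit in $W$ thus meets every nonempty clopen set. Hence $W$ is mobile.
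\end{proof}

From now on, we fix a countably infinite group $\Gamma$.

\begin{lemma}\label{lem.base}
There are a free minimal subshift $B$ and a point $b_0\in B$ such that every $\alpha\in C(\Gamma,B)$ with $\alpha(b_0)\in\Gamma b_0$ belongs to $Z(\Gamma)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm.BF}, take a free subshift $B$ that is minimal under the centralizer $C_\Gamma(\gamma)$ of every $\gamma\in\Gamma$ with finite conjugacy class. For $\gamma=e$, this says that $B$ is minimal. By the Baire category theorem, choose $b_0$ outside the boundaries of the countably many closed sets $\{b\mid\alpha(b)=\gamma b\}$, with $\alpha\in C(\Gamma,B)$ and $\gamma\in\Gamma$.

If $\alpha(b_0)=\gamma b_0$, the set $E=\{b\mid\alpha(b)=\gamma b\}$ has nonempty interior, so that finitely many translates of $E$ cover $B$. On $\delta E$, the map $\alpha$ agrees with $\delta\gamma\delta^{-1}$. By freeness, $\gamma$ has only finitely many conjugates. Since $E$ is invariant under $C_\Gamma(\gamma)$, we get $E=B$. So $\alpha=\gamma$, and $\gamma$ is central.
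\end{proof}

Fix such $B$ and $b_0$, and fix a $G$-flow $W$ as in the conclusion of Lemma \ref{lem.double}. Let $S=\{\lambda_0,\lambda_1,\dots\}$ be a countable submonoid of $\End(W)$ that is dense for uniform convergence. Then $Sw$ is dense for every $w\in W$, and the homeomorphisms that commute with $S$ are exactly the elements of $G$.

Put $\Omega=B\times W^\Gamma$ and let $\pi:\Omega\to B$ be the projection. The group $\Gamma$ acts by the shift on both factors. The group $G$ acts trivially on $B$ and diagonally on $W^\Gamma$. We will cut out $X\subset\Omega$ by a hierarchy of local rules. A flow is also used as an alphabet in \cite{CP18}, and our hierarchy resembles the blueprints of \cite{GJS16}.

Consider finite sets $\{e\}=F_0\subset\dots\subset F_n\subset\Gamma$, clopen neighborhoods $B=U_0\supset\dots\supset U_n$ of $b_0$ and a map $\xi:F_n\to S$ with $\xi(e)=\id$. When $b\in B$ and $\gamma b\in U_k$, we call $F_k\gamma$ a \emph{block} of $b$, with \emph{level} $k$ and \emph{root} $\gamma$. These data form a \emph{block system of height $n$} if the following hold for all $j<k\leq n$.
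\begin{enumerate}[label=(B\arabic*)]
\item The sets $fU_k$, $f\in F_k$, are pairwise disjoint.
\item If $b\in U_k$ and a block $F_j\gamma$ of $b$ meets $F_k$, then $F_j\gamma\subset F_k$ and $\xi(f\gamma)=\xi(f)\xi(\gamma)$ for all $f\in F_j$.
\end{enumerate}
By (B1), blocks of $b$ with the same level and different roots are disjoint. By (B2), a block that meets a block of higher level is contained in it. The blocks of $b$ that meet no block of higher level $\leq n$ therefore partition $\Gamma$. We call them the \emph{top blocks} of $b$ at height $n$. For given $k$ and $\gamma$, the condition that $F_k\gamma$ is a top block of $b$, with level $k$ and root $\gamma$, is clopen in $b$.

Define the closed $(\Gamma\times G)$-invariant set
\begin{equation}\label{eq.Y}
Y_n=\bigl\{(b,x)\in\Omega\bigm| x(f\gamma)=\xi(f)(x(\gamma))\text{ whenever }k\leq n,\ \gamma b\in U_k,\ f\in F_k\bigr\}.
\end{equation}
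By (B2), the equations for a block imply those for the blocks of lower level that it contains. So \emph{a point of $Y_n$ above $b$ is given by an arbitrary choice of values in $W$ at the roots of the top blocks of $b$.}

The next lemma says that these free choices cannot be seen in $B$. The local lemma is used in a similar way in the proof of Bernoulli disjointness in \cite{Ber19}.

\begin{lemma}\label{lem.descent}
Take a block system of height $n$ and a continuous $\Gamma$-equivariant map $\theta:Y_n\to B$. Assume that $\theta(b,x)(e)$ only depends on $b$ and $x|_K$, for some finite $K\subset\Gamma$. Then $\theta(b,x)$ does not depend on $x$.
\end{lemma}
\begin{proof}
Assume the contrary. After a translation, we find $(b_1,x_0),(b_1,x_1)\in Y_n$ with $\theta(b_1,x_i)(e)=i$. Let $W_1\subset W$ be the finite set of values of $x_0$ and $x_1$ at the roots of the top blocks of $b_1$ that meet $K$. Take a neighborhood $N$ of $b_1$ such that for $b\in N$, the top blocks that meet $K$ are the same as for $b_1$, and the root values of $x_i$ still produce the symbol $i$ at $e$.

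Give the roots of the top blocks of $b_0$ independent uniform values in $W_1$. This defines a random point $(b_0,x)\in Y_n$. Put $z=\theta(b_0,x)\in B$. The symbol $z(\gamma)$ is determined by the root values in $L\gamma$, where $L=F_n^{-1}K$. When $\gamma b_0\in N$, it takes both values $0$ and $1$ with probability at least $c=|W_1|^{-|K|}$.

By minimality, take a finite $E\subset\Gamma$ with $Eb\cap N\neq\emptyset$ for all $b\in B$. Given $m$, choose $\delta_1,\dots,\delta_m\in\Gamma$ such that the sets $LE\delta_j$ are disjoint, and put $M=\bigcup_jE\delta_j$. For $\gamma\in\Gamma$, let $\cE_\gamma$ be the event that $\gamma z$ agrees with $b_0$ on $M$. For every $j$, there is a $\mu_j\in E\delta_j$ with $\mu_j\gamma b_0\in N$, and the symbols $z(\mu_j\gamma)$ are independent. So $\cE_\gamma$ has probability at most $(1-c)^m$. It is determined by the root values in $LM\gamma$, and thus shares variables with at most $(m|L||E|)^2$ of the events.

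For large $m$, the local lemma provides root values for which no $\cE_\gamma$ occurs. The orbit of the resulting $z\in B$ avoids a neighborhood of $b_0$. This contradicts the minimality of $B$.
\end{proof}

We now construct block systems of all heights, each extending the previous one. Once $\xi$ is defined on all of $\Gamma$, we write
$$p_w=\bigl(b_0,(\xi(\gamma)(w))_{\gamma\in\Gamma}\bigr)\in\Omega\quad\text{for }w\in W.$$

\begin{lemma}\label{lem.system}
Let $(O_n)_{n\geq0}$ be a sequence of open subsets of $\Omega$. There are $(F_n)_{n\geq0}$, $(U_n)_{n\geq0}$ and $\xi:\Gamma\to S$ that form a block system at every height and have the following properties.
\begin{enumerate}
\item $\bigcup_nF_n=\Gamma$ and $\bigcap_nU_n=\{b_0\}$.
\item For all $i\leq n$, there is a $\gamma\in\Gamma\setminus F_n$ with $\gamma b_0\in U_n$ and $\xi(\gamma)=\lambda_i$.
\item If $O_n\cap Y_n\neq\emptyset$, then $\delta p_w\in O_n$ for some $\delta\in\Gamma$ and $w\in W$.
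\item For every $\alpha\in C(\Gamma,B)\setminus Z(\Gamma)$, the point $\alpha(b_0)$ lies in only finitely many of the sets $F_nU_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe how a system of height $n$ is extended. Select finitely many top blocks $F_{k_i}\gamma_i$ of $b_0$ and give each a label $s_i\in S$. We always select the block $F_n$ with root $e$ and give it the label $\id$. Let $F_{n+1}$ be the union of the selected blocks, and extend $\xi$ by
$$\xi(f\gamma_i)=\xi(f)s_i\quad\text{for }f\in F_{k_i}.$$
Take a clopen neighborhood $U_{n+1}\subset U_n$ of $b_0$. If it is small enough, then (B1) holds because $B$ is free, and all $b\in U_{n+1}$ have the same blocks of level $\leq n$ meeting $F_{n+1}$. Such a block $F_j\gamma$ is contained in a selected block $F_{k_i}\gamma_i$. For $f\in F_j$, we get from (B2) at height $n$ that
$$\xi(f\gamma)=\xi(f\gamma\gamma_i^{-1})s_i=\xi(f)\xi(\gamma\gamma_i^{-1})s_i=\xi(f)\xi(\gamma).$$
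So (B2) holds at height $n+1$.

It remains to choose the blocks and labels. Since $B$ is minimal and $\Gamma$ is infinite, every nonempty open subset of $B$ contains $\delta b_0$ for infinitely many $\delta\in\Gamma$. In particular, $b_0$ has infinitely many blocks of level $n$. To get (ii), select $n+1$ of them, other than $F_n$, with labels $\lambda_0,\dots,\lambda_n$.

To get (iii), assume that $(b,x)\in O_n\cap Y_n$. Take a finite union $K$ of top blocks of $b$ and a neighborhood $N$ of $b$ such that $(b',x')\in O_n$ whenever $b'\in N$ and $x'|_K$ is close enough to $x|_K$. Shrink $N$ so that these top blocks of $b$ are top blocks of every $b'\in N$. Choose $\delta$ with $\delta b_0\in N$ such that $K\delta$ misses the blocks selected so far, and fix $w\in W$. For every top block $F_k\gamma\subset K$ of $b$, select the top block $F_k\gamma\delta$ of $b_0$, with a label $s$ for which $s(w)$ is close to $x(\gamma)$. For $f\in F_k$, the coordinate of $\delta p_w$ at $f\gamma$ is then $\xi(f)(s(w))$, which is close to $x(f\gamma)$. With good enough approximations, $\delta p_w\in O_n$.

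Finally, select one more block if needed, so that $F_{n+1}$ contains the $n$'th element of $\Gamma$. By Lemma \ref{lem.base}, the countably many points $\alpha(b_0)$ in (iv) lie outside $\Gamma b_0$. We may thus take $U_{n+1}$ of diameter less than $2^{-n}$ and such that $F_{n+1}U_{n+1}$ misses the first $n$ of these points. This gives (i) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.char}]
The implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) are immediate. Assume (ii), take $W$ from Lemma \ref{lem.double} and use the notation above.

Fix a countable basis of $\Omega$ consisting of open sets that each depend on the $B$-coordinate and on finitely many coordinates of $W^\Gamma$. A \emph{code} is a pair $A=(A_0,A_1)$ of disjoint sets that are finite unions of basic sets. Given a code, put
$$O_A=\bigcup_u\ \bigcap_{\gamma\in\operatorname{dom}u}\gamma^{-1}A_{u(\gamma)},$$
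where $u$ runs over the maps from finite subsets of $\Gamma$ to $\{0,1\}$ that do not extend to an element of $B$. Apply Lemma \ref{lem.system} to a sequence $(O_n)$ that lists all basic open sets and all sets $O_A$. Define $X=\bigcap_nY_n$.

\medskip\noindent\emph{Step 1. $X$ is free and minimal.}
By (B2), all $p_w$ belong to $X$. Conversely, every $F_n$ is a block of $b_0$ with root $e$, so every point of $X$ above $b_0$ is of the form $p_w$. Thus $w\mapsto p_w$ is a $G$-equivariant homeomorphism of $W$ onto the fiber of $X$ above $b_0$. By Lemma \ref{lem.system}(iii), the $\Gamma$-translates of this fiber have dense union in $X$.

Let $\lambda\in S$. By Lemma \ref{lem.system}(ii), for large $n$ we find $\gamma_n\notin F_n$ with $\gamma_nb_0\in U_n$ and $\xi(\gamma_n)=\lambda$. Then $\xi(f\gamma_n)=\xi(f)\lambda$ for all $f\in F_n$, so that
\begin{equation}\label{eq.limit}
\gamma_n\to\infty\quad\text{and}\quad\gamma_np_w\to p_{\lambda(w)}\quad\text{for all }w\in W.
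\end{equation}
A nonempty closed $\Gamma$-invariant subset of $X$ projects onto $B$, and hence contains some $p_w$. By \eqref{eq.limit} and the density of $Sw$, it contains the entire fiber above $b_0$, and thus equals $X$. So $X$ is minimal. It is free because $B$ is.

\medskip
Now fix $\vphi\in C(\Gamma,X)$.

\medskip\noindent\emph{Step 2. There is an $\alpha\in C(\Gamma,B)$ with $\pi\circ\vphi=\alpha\circ\pi$.}
Write $\theta=\pi\circ\vphi$. By compactness, there is a code $A$ with $A_i\cap X=\{y\in X\mid\theta(y)(e)=i\}$ for $i=0,1$. Since $\theta$ takes values in $B$, we have $O_A\cap X=\emptyset$. By Lemma \ref{lem.system}(iii), $O_A\cap Y_n=\emptyset$ for all large $n$. For large $n$, we also have $Y_n\subset A_0\cup A_1$. Setting $\theta(y)(\gamma)=i$ when $\gamma y\in A_i$ then extends $\theta$ to a map $Y_n\to B$ as in Lemma \ref{lem.descent}. So $\theta=\alpha\circ\pi$ for a continuous equivariant map $\alpha:B\to B$. The same argument for $\vphi^{-1}$ shows that $\alpha$ is invertible.

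\medskip\noindent\emph{Step 3. We have $\alpha\in Z(\Gamma)$.}
Assume not, and put $b=\alpha(b_0)$. Note that $e$ lies in a block of $b$ of level $n$ if and only if $b\in F_nU_n$. By Lemma \ref{lem.system}(iv), there is a block $P$ of $b$ of highest level among those containing $e$. Then $P$ is a top block of $b$ at all large heights.

Take $y\in X$ above $b$. Change its value at the root of $P$, and adjust its values on the rest of $P$ according to \eqref{eq.Y}. We get a point $y'\in X$ above $b$ that differs from $y$ in a nonempty finite set of coordinates. So the distance between $\gamma y$ and $\gamma y'$ tends to $0$ as $\gamma\to\infty$. By uniform continuity, the same holds for $\vphi^{-1}(y)$ and $\vphi^{-1}(y')$. These are two distinct points above $b_0$, which contradicts \eqref{eq.limit} for $\lambda=\id$.

\medskip\noindent\emph{Step 4. Conclusion.}
Composing $\vphi$ with an element of $Z(\Gamma)$, we may assume that $\alpha=\id$. Then $\vphi(p_w)=p_{\psi(w)}$ for a homeomorphism $\psi$ of $W$. Applying $\vphi$ to \eqref{eq.limit}, we find that $\psi\circ\lambda=\lambda\circ\psi$ for all $\lambda\in S$. Hence $\psi=g$ for some $g\in G$. The automorphisms $\vphi$ and $g$ agree at a point of the minimal flow $X$, so they are equal.

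The continuous homomorphism $Z(\Gamma)\times G\to C(\Gamma,X)$ is thus surjective. It is injective because $B$ is free and $G$ acts faithfully on the fiber above $b_0$. So it is an isomorphism of Polish groups, and (iii) holds.

If $G$ is non-archimedean, Lemmas \ref{lem.zero} and \ref{lem.double} allow us to take $W$ zero-dimensional. Then $X$ is an infinite zero-dimensional minimal flow, hence a Cantor set. Conversely, closed subgroups of the homeomorphism group of the Cantor set are non-archimedean.
\end{proof}

\section{Locally compact groups, proof of Theorem \ref{thm.lc}}

Fix a locally compact second countable group $G$. By \cite{Str74}, it has a compatible left invariant metric $d$ with compact closed balls. Write $B_R$ for the open ball of radius $R$ around $e$. A subset of $G$ is \emph{$r$-separated} if its distinct points have distance at least $r$. Two subsets $E,E'$ are \emph{$\rho$-apart} if $d(s,s')\geq\rho$ for all $s\in E$ and $s'\in E'$.

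Let $\Cl(G)$ be the compact metrizable space of closed subsets of $G$, with the Fell topology and the action by left translation. This flow is topologically faithful, because $\{g_n\}\to\{e\}$ implies $g_n\to e$. We say that $w,w'\in\Cl(G)^\ell$ \emph{agree} on an open set $E\subset G$ if their corresponding coordinates have the same intersection with $E$. This is a closed condition on $(w,w')$. By compactness, elements that agree on $B_R$ are uniformly close when $R$ is large.

A subflow $W\subset\Cl(G)^\ell$ has the \emph{gluing property} if there is a $\rho>0$ such that for all $w,w'\in W$ and all open sets $E,E'$ that are $\rho$-apart, some element of $W$ agrees with $w$ on $E$ and with $w'$ on $E'$. By induction and compactness, we can then also glue along countably many open sets that are pairwise $\rho$-apart. The flow $\Cl(G)$ has the gluing property, and the property passes to finite products.

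The next lemma adapts to locally compact groups a construction of Zucker for strongly irreducible subshifts of discrete groups \cite[Section 2]{Zuc19}.

\begin{lemma}\label{lem.glue}
Let $W\subset\Cl(G)^\ell$ be a subflow with the gluing property, equipped with a compatible metric. Let $v\in W$ and $\eps>0$. There are an integer $q$ and a subflow $W'\subset W^q$ with the gluing property such that every element of $W'$ has one of its $q$ coordinates within $\eps$ of $v$.
\end{lemma}
\begin{proof}
Let $\rho$ be a gluing constant for $W$. Choose $0<r\leq R$ such that $w\in W$ is within $\eps$ of $v$ whenever $s^{-1}w$ agrees with $v$ on $B_R$ for some $s$ with $d(s,e)\leq r$. Put $L=2R+\rho$. Let $q$ be the largest cardinality of an $r$-separated subset of $B_L$.

A \emph{partial marking} is a $q$-tuple $m=(m_1,\dots,m_q)$ of disjoint $L$-separated subsets of $G$ whose union is $r$-separated. It is a \emph{marking} if every point of $G$ has distance at most $r$ to this union. The markings form a closed invariant subset of $\Cl(G)^q$. Every partial marking extends to a marking in which each new point has distance greater than $r$ to all other points. Indeed, add a maximal set of new points with this property, and distribute them one at a time over the sets $m_i$. This is possible by the choice of $q$.

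Define $W'$ as the set of all $(w_1,\dots,w_q)\in W^q$ for which there is a marking $m$ such that
\begin{equation}\label{eq.mark}
w_i\text{ agrees with }sv\text{ on }sB_R\quad\text{for all }i\text{ and all }s\in m_i.
\end{equation}
Condition \eqref{eq.mark} is closed in $(m,w)$, because each point of a limit of closed sets is a limit of points of these sets. So $W'$ is closed, and it is clearly invariant. For fixed $i$, the balls $sB_R$ with $s\in m_i$ are pairwise $\rho$-apart, so $W'$ is nonempty. Since every marking has a point within $r$ of $e$, every element of $W'$ has a coordinate within $\eps$ of $v$.

To prove the gluing property, take $w,w'\in W'$, with markings $m,m'$, and open sets $E,E'$ that are $3L$-apart. Write $E(t)$ and $E'(t)$ for their open $t$-neighborhoods. The points of $m$ in $E(L)$ and the points of $m'$ in $E'(L)$ together form a partial marking. Extend it as above to a marking $m''$. Every point of $E(R+\rho)$ is within $r$ of a point of $m$ in $E(L)$. So $m''$ agrees with $m$ on $E(R+\rho)$. Similarly, it agrees with $m'$ on $E'(R+\rho)$.

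Fix $i$. Let $E_i$ be the union of $E$ and the balls $sB_R$ with $s\in m''_i\cap E(R+\rho)$, and define $E'_i$ in the same way. Then $E_i\subset E(L)$ and $E'_i\subset E'(L)$. The sets $E_i$, $E'_i$ and the balls $sB_R$ around the remaining points $s\in m''_i$ are pairwise $\rho$-apart. So there is a $w''_i\in W$ that agrees with $w_i$ on $E_i$, with $w'_i$ on $E'_i$ and with $sv$ on each remaining ball $sB_R$. Then $w''$ and $m''$ satisfy \eqref{eq.mark}. So $w''\in W'$, and $w''$ agrees with $w$ on $E$ and with $w'$ on $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lc}]
By van Dantzig's theorem, $G$ is non-archimedean if it is totally disconnected. By Theorem \ref{thm.char}, we thus only have to show that $G$ is admissible.

Put $W_0=\Cl(G)$ and $\ell_0=1$. Fix a metric on $W_0$ and use the maximum metric on its powers, whose elements we view as words. We inductively define subflows $W_n\subset W_0^{\ell_n}$ with the gluing property. Apply Lemma \ref{lem.glue} to $W_n\times W_n$, with $\eps=2^{-n}$, for every $v$ in a finite $2^{-n}$-dense subset of $W_n\times W_n$. Let $W_{n+1}$ be the product of $W_n$ with all the resulting flows. Every word in $W_{n+1}$ is then a concatenation of words in $W_n$, and it contains every word in $W_n\times W_n$ as a subword up to an error $2^{1-n}$. Also, the first letter map $W_n\to W_0$ is surjective for all $n$.

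Let $X_n\subset W_0^\Z$ be the set of all shifts of two-sided infinite concatenations of words in $W_n$. These sets are closed, decreasing and invariant under the shift and the diagonal action of $G$. Put $X=\bigcap_nX_n$. A subword of length at most $\ell_n$ of a point of $X$ is a subword of an element of $W_n\times W_n$. It therefore occurs in every point of $X$ up to an error $2^{1-n}$. Since $\ell_n\to\infty$, the shift on $X$ is minimal.

By compactness, the $G$-equivariant map $X\to W_0:x\mapsto x(0)$ is surjective. So $G$ acts topologically faithfully on $X$, and is thus a closed subgroup of $C(\Z,X)$.
\end{proof}

\section{Permanence properties}

\begin{proposition}\label{prop.permanence}
Closed subgroups and countable products of admissible groups are admissible. If $G$ is admissible and $M$ is a nonempty compact metrizable space, the group $C(M,G)$ with the topology of uniform convergence is admissible. In particular, all separable Banach spaces are admissible.
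\end{proposition}
\begin{proof}
For closed subgroups, this holds by definition. If $G_i$ is a closed subgroup of $C(\Lambda_i,X_i)$ and all $X_i$ are minimal, then $\bigoplus_i\Lambda_i$ acts minimally on $\prod_iX_i$, and $\prod_iG_i$ is a closed subgroup of its centralizer.

Let $G$ be a closed subgroup of $C(\Lambda,X)$, with $X$ minimal, and take a dense sequence $(m_k)$ in $M$. Let $a\in C(M,G)$ act on $W=X^\N$ and on $Y=M\times X$ by
$$(a\cdot w)_k=a(m_k)w_k\quad\text{and}\quad a\cdot(m,x)=(m,a(m)x).$$
The flow $W$ commutes with the minimal action of $\bigoplus_\N\Lambda$, so it is mobile. The flow $Y$ is topologically faithful. It is reached from $W$ by the maps $w\mapsto(m_k,\lambda w_k)$, with $k\in\N$ and $\lambda\in\Lambda$. So $W\times Y$ is mobile and topologically faithful, and Theorem \ref{thm.char} applies.

Finally, by the Banach--Mazur theorem, every separable Banach space is a closed subgroup of $C([0,1],\R)$.
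\end{proof}

\begin{remark}
Condition (ii) of Theorem \ref{thm.char} only involves the flows of $G$. We do not know a description of the admissible groups in terms of their group structure alone. The next section shows that the existence of a free flow is not sufficient.
\end{remark}

\section{A group of tree automorphisms, proof of Theorem \ref{thm.counter}}

Our example is a variant, in infinite degree, of the universal groups of Burger and Mozes \cite{BM00}. Let $\cT$ be the Cayley graph of the free product of copies of $\Z/2\Z$ indexed by $\N$. It is a tree, with vertex set $V$, in which every vertex lies on exactly one edge of each label in $\N$. An automorphism $g$ of $\cT$ induces at every vertex $v$ a permutation $\sigma(g,v)$ of the labels. Let $\Sigma$ be the countable group of finitely supported permutations of $\N$, and put
$$G=\{g\in\operatorname{Aut}\cT\mid\sigma(g,v)\in\Sigma\text{ for all }v\in V\}.$$
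The formula $g(v,\tau)=(gv,\sigma(g,v)\tau)$ realizes $G$ as a closed group of permutations of the countable set $V\times\Sigma$, and we give $G$ this topology. A basic open subgroup consists of the elements that fix finitely many given vertices and have trivial local permutation at each of them.

For all $v,v'\in V$ and $\tau\in\Sigma$, there is a $g\in G$ with $gv=v'$ and $\sigma(g,\cdot)\equiv\tau$. An element of $G$ that fixes an oriented edge is the product of two elements of $G$, supported on the two half-trees determined by that edge. Since $\Sigma$ is $2$-transitive, it follows by induction that $G$ is transitive on the oriented geodesics of any given finite length.

\begin{lemma}\label{lem.free}
The group $G$ has a free flow on the Cantor set.
\end{lemma}
\begin{proof}
Suppose that $G$ acts, with open stabilizers, on a countable graph that has a proper coloring with $k$ colors. The proper $k$-colorings then form a zero-dimensional $G$-flow. If $g$ maps some vertex of the graph to an adjacent vertex, $g$ has no fixed point in this flow. We apply this to two families of graphs.

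For $n\geq2$, take the $n$-tuples of distinct elements of $V$, and join each tuple to its cyclic shift. This graph has a proper $3$-coloring. It takes care of all $g$ that have an orbit of size $n$ in $V$.

For $n\geq1$, take the oriented edges of $\cT$, and join $(v_0,v_1)$ to $(v_n,v_{n+1})$ for every geodesic $v_0,\dots,v_{n+1}$. Write $|v|$ for the distance to a base vertex, and color $(u,v)$ by $(|u|,|v|)$ modulo $n+1$. Equal colors at the two ends of such a geodesic would force $|v_0|=|v_n|$ and $|v_1|=|v_{n+1}|$. This is impossible, because $|v_i|$ is of the form $c+|i-i_0|$. So the coloring is proper. This graph takes care of all $g$ that translate a two-sided infinite geodesic by $n$.

Any other $g\neq e$ inverts an edge or fixes a vertex. In the first case, it has an orbit of size $2$. In the second case, some fixed vertex $v$ has a neighbor that is not fixed, and the orbit of this neighbor is finite because $\sigma(g,v)$ has finite order. The product of all the above flows with $\{0,1\}^{V\times\Sigma}$ is therefore a free flow on the Cantor set.
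\end{proof}

The reduction step in the next proof is a topological form of the classical way to color a directed graph from a coloring of its line graph, see \cite{HE72}.

\begin{proof}[Proof of Theorem \ref{thm.counter}]
Let $g\in G$ be left translation by the product of two distinct generators. It has an axis $(v_j)_{j\in\Z}$ with $gv_j=v_{j+2}$. By Lemma \ref{lem.free}, it suffices to prove that $g$ acts trivially on every mobile $G$-flow $W$. By Lemma \ref{lem.mobile}(i), it is enough to find a fixed point. Assume that there is none.

Consider the oriented edges $e_j=(v_{2j},v_{2j+1})$. Let $L_j$ and $R_j$ be the subgroups of $G$ supported on the half-trees of $e_j$ that contain $v_{2j}$ and $v_{2j+1}$, respectively. Then $gR_jg^{-1}=R_{j+1}$, the groups $L_m$ and $R_n$ commute when $m\leq n$, and $L_mR_m$ is the stabilizer of $e_m$. Every open subgroup of $G$ contains $L_m$ and $R_n$ for suitable $m\leq n$.

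By an \emph{$(m,n)$-cover}, we mean a finite family of open sets $A\subset W$ with dense union, each invariant under $L_m$ and $R_n$ and satisfying $A\cap gA=\emptyset$. Since $g$ has no fixed point, every point of $W$ has an open neighborhood $A$ with $A\cap gA=\emptyset$ that is invariant under an open subgroup. By compactness, there is an $(m,n)$-cover for some $m\leq n$.

Assume that $m<n$ and that $A_1,\dots,A_k$ is an $(m,n)$-cover. The open sets $A'_i=R_{n-1}A_i$ are invariant under $L_m$ and $R_{n-1}$. Moreover, $gA'_i=R_ngA_i$ is disjoint from $A_i$. Consider all intersections $D=\bigcap_iD_i$, where each $D_i$ is either $A'_i$ or $W\setminus\overline{A'_i}$. Their union is dense. If $D_i=A'_i$, then $gD$ misses $A_i$. Otherwise, $D$ misses $A_i$. So the open set $D\cap gD$ misses all $A_i$ and is empty. The sets $D$ thus form an $(m,n-1)$-cover. Repeating this, we obtain an $(m,m)$-cover.

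Let $A$ be a nonempty member of this cover. It is invariant under the stabilizer of $e_m$. We can therefore define, for every oriented edge $(u,v)=he_m$, the nonempty open set $A(u,v)=hA$. Since $A\cap gA=\emptyset$ and $G$ is transitive on oriented geodesics of length $3$,
\begin{equation}\label{eq.disjoint}
A(t,u)\cap A(v,s)=\emptyset\quad\text{for every geodesic }t,u,v,s.
\end{equation}
For adjacent vertices $u$ and $v$, put
$$P(v,u)=\bigcup_{t\sim u,\ t\neq v}A(t,u)\quad\text{and}\quad Q(v,u)=\bigcup_{s\sim v,\ s\neq u}A(v,s).$$
When $v$ runs over the infinitely many neighbors of $u$, the open sets $A(v,u)\setminus\overline{P(v,u)}$ are pairwise disjoint translates of each other. By Lemma \ref{lem.mobile}(ii), they are empty. Letting $u$ run over the neighbors of $v$, we find in the same way that $A(v,u)\subset\overline{Q(v,u)}$. So $P(v,u)$ and $Q(v,u)$ both meet the nonempty open set $A(v,u)$ in a dense open subset. But they are disjoint by \eqref{eq.disjoint}, a contradiction.
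\end{proof}

\end{document}
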